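\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{cond}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}[1]{\mathbb E\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb P\left\{#1\right\}}
\newcommand{\HH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1}: }
\newcommand{\QED}{\hfill$\Box$}

\begin{document}

\title[Pickands constants and exact large deviations]{Generalized Pickands constants and exact large deviations of empirical processes}
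\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized Pickands constants were introduced as characteristics of stationary max-stable processes. We show that quantities of this kind determine the exact tails of a very large class of non-Gaussian suprema. Let $S_n$ be a sum of $n$ independent copies of a bounded random field that satisfies the functional central limit theorem. Under non-degeneracy conditions on the one-dimensional marginals alone, $\pk{\sup_t S_n(t)>u}$ is asymptotically equal to the exponent function of an explicit max-stable field, in both the moderate and the large deviation zone. No smoothness, regular variation, stationarity or finite dimension is required. For stationary fields we obtain a Pickands theorem without a local condition. If a tangent process exists, its generalized Pickands constant appears, in the fractional Brownian as well as in the L\'evy case. The proof rests on an entropy inequality for the maximizer and on Stein's method.
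\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a centered stationary Gaussian process with continuous paths, unit variance and correlation function $r$. If $1-r(t)\sim|t|^\alpha$ at zero and $r(t)<1$ for $t\ne0$, the theorem of \citet{Pic} states that
\begin{equation}\label{pick}
\pk{\sup_{t\in[0,R]}G(t)>u}\sim R\,\HH_\alpha u^{2/\alpha}\,\pk{G(0)>u},\qquad u\to\infty .
\end{equation}
Here $\HH_\alpha$ is the value of
\begin{equation}\label{HW}
\HH_W=\lim_{R\to\infty}R^{-1}H_W([0,R]),\qquad H_W(K)=\E{\sup_{t\in K}e^{W(t)}},
\end{equation}
for $W(t)=\sqrt2B_\alpha(t)-|t|^\alpha$, with $B_\alpha$ a fractional Brownian motion of Hurst index $\alpha/2$. \citet{DEH} studied \eqref{HW} for processes $W$, Gaussian or not, that generate a stationary max-stable process. For large classes of Gaussian and L\'evy processes they proved the representation
\begin{equation}\label{DY}
\HH_W=\E{\frac{\sup_{t\in\R}e^{W(t)}}{\sum_{j\in\Z}e^{W(j)}}}\in(0,\infty),
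\end{equation}
which \citet{DY} had found for fractional Brownian motion; see \citet{DH} and \citet{DHM} for further extensions. In these works $\HH_W$ is interpreted as an extremal index. This leaves the question that motivated the constants in the first place: what replaces \eqref{pick} when the process is not Gaussian, or has no prescribed local structure?

We answer it for sums $S_n=X_1+\dots+X_n$ of independent copies of a bounded random field $X$, that is, for empirical processes. Let $L_n(t)$ be the likelihood ratio of the exponential tilt that moves the mean of $S_n(t)$ to $u$. Our main result is
\begin{equation}\label{main0}
\pk{\sup_tS_n(t)>u}\sim\E{\sup_t\ \pk{S_n(t)>u}\,L_n(t)},\qquad \sqrt n\ll u\le a_0n .
\end{equation}
The only assumption on the joint law of $X$ is the functional central limit theorem. The right-hand side is the exponent function of the max-stable field with spectral process $L_n$. For stationary $X$ it equals $\pk{S_n(0)>u}$ times a functional $H_W(K)$ as in \eqref{HW}.

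For a single index $t$, the exact tail of $S_n(t)$ is given by the theorem of \citet{BR}. Its multivariate versions need finite dimension and a regular boundary \citep{Ilt,AB}, or concern convex sets \citep{EK}, whereas the event in \eqref{main0} is the complement of a convex set. For general classes of functions, logarithmic asymptotics are known \citep{Wu}, as are upper bounds with polynomial prefactors under entropy conditions \citep{Tal}. Exact asymptotics have been obtained for scan statistics and related fields, by the double sum method or by the change of measure of \citet{SY}; see \citet{Pit}, \citet{CL}, \citet{Chan}, \citet{Yak} and \citet{KW}. These methods require a local limit of the field at a high point. Already for Gaussian processes, this amounts to regular variation of $1-r$ \citep{HKP}.

The closest precedent for \eqref{main0} is due to \citet{Lif}, who expressed the tail of the supremum of an arbitrary bounded Gaussian process through its Laplace transform. His argument uses properties specific to Gaussian measures. To our knowledge, no comparable theorem was known for empirical processes.

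Our proof establishes a local limit theorem for the supremum $Y_n$ of a rescaled version of $S_n$, under the measure tilted by $e^{Y_n}$. The key step is Lemma \ref{stab}: under this measure, one summand takes almost the same value at the maximizer whether or not it is included in the sum. We derive this from the inequality of \citet{Han}, in the spirit of the entropy method of \citet{Led}. It yields an approximate Stein identity for $Y_n$. The density of $Y_n$ is read off from this identity as in \citet{NV}, and smoothness on the smallest scale is proved separately, as in \citet{RR}.

Section \ref{sec2} contains the precise form of \eqref{main0} and the three lemmas behind it. In Section \ref{sec3} we turn to stationary fields and identify the constants. Section \ref{sec4} is devoted to the proofs, and the Appendix lists the classical facts that they use.

\section{Exact asymptotics of suprema}\label{sec2}

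Let $T$ be a countable set and $\{X(t),t\in T\}$ a random field with $\E{X(t)}=0$ and $|X(t)|\le b$. Write $S_n$ for the sum of independent copies $X_1,\dots,X_n$ of $X$, and put $\varrho(s,t)=\|X(s)-X(t)\|_2$. Let $\mathcal F$ be the weak closure of the set of laws of $X(t)$, $t\in T$, and fix $a_0>0$.

\begin{cond}\label{cond}
\begin{enumerate}
\item $X$ is Donsker, that is, $n^{-1/2}S_n$ converges weakly in $\ell^\infty(T)$ to a tight Gaussian field.
\item Every law in $\mathcal F$ gives positive mass to $(a_0,\infty)$.
\item Either no law in $\mathcal F$ is lattice, in which case we put $h=0$, or all are lattice with the same maximal span $h>0$.
\end{enumerate}
\end{cond}

For a level $0<u\le a_0n$ we set
$$a=u/n,\qquad v=u/\sqrt n=a\sqrt n,\qquad \Lambda_t(x)=\ln\E{e^{xX(t)}} .$$
Let $\theta_t>0$ solve $\Lambda_t'(\theta_t)=a$, and define
$$L_n(t)=\exp\bigl(\theta_tS_n(t)-n\Lambda_t(\theta_t)\bigr),\qquad p_n(t)=\pk{S_n(t)>u}.$$
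Unless stated otherwise, asymptotic relations refer to arbitrary sequences of pairs $(n,u)$ with $u\le a_0n$ and $v\to\infty$. This forces $n\to\infty$.

\subsection{The main result}

\begin{theorem}\label{main}
Under Condition \ref{cond}, uniformly in non-empty $U\subset T$,
\begin{equation}\label{maineq}
\pk{\sup_{t\in U}S_n(t)>u}\sim\E{\sup_{t\in U}p_n(t)L_n(t)} .
\end{equation}
\end{theorem}

\begin{remark}
a) Let $\xi_n(t)=\max_{i\ge1}(P_i+\ln L_n^{(i)}(t))$, where the $P_i$ form a Poisson process of intensity $e^{-x}dx$ and the $L_n^{(i)}$ are independent copies of $L_n$, also independent of the $P_i$. This field is max-stable with standard Gumbel margins, and the right-hand side of \eqref{maineq} equals
$$-\ln\pk{\xi_n(t)\le-\ln p_n(t)\ \text{for all }t\in U}.$$
Thus rare exceedances of $S_n$ overlap in the same way as those of $\xi_n$.

b) For finite $U$ the right-hand side is $\sum_tp_n(t)\PP_t\{\hat t=t\}$, where $d\PP_t=L_n(t)d\PP$ and $\hat t$ maximizes $p_nL_n$. So the union bound becomes exact once each term is weighted by the probability of recovering $t$ from a sample tilted at $t$.

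c) Condition \ref{cond}(1) holds if $T$ is a bounded subset of $\R^d$ and, for some $\kappa>0$ and all $s\in T$, $\ve>0$,
\begin{equation}\label{brack}
\E{\sup_{|t-s|\le\ve}|X(t)-X(s)|^2}\le C\ve^\kappa .
\end{equation}
This follows from the bracketing central limit theorem \citep[Section 2.5.2]{VW}.

d) The boundedness of $X$ is used throughout, and we do not obtain a rate of convergence in \eqref{maineq}.
\end{remark}

\begin{example}
Drop $n$ independent uniform points on the $d$-dimensional unit torus. Let $A$ be a window of volume $|A|\in(0,1)$ such that the $\ve$-neighbourhood of $\partial A$ has volume $O(\ve^\kappa)$. The boundary may be fractal and need not have any scaling limit. The centered indicators of the rational translates of $A$ satisfy \eqref{brack}, and Condition \ref{cond} holds with $h=1$ and any $a_0<1-|A|$. Hence the tail of the scan statistic is asymptotically the binomial tail multiplied by $\E{\sup_tL_n(t)}$.
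\end{example}

\subsection{Three lemmas}

The first lemma is non-asymptotic and involves no condition on the dependence between coordinates. Let $U$ be a finite ordered set, and let $\zeta,\zeta_1,\zeta_2,\dots$ be independent identically distributed vectors indexed by $U$, with $|\zeta(t)|\le\beta$. Put
\begin{equation}\label{notation}
\begin{gathered}
I_t=-\ln\E{e^{\zeta(t)}},\qquad Y_j(t)=\sum_{i\le j}\zeta_i(t),\qquad Y_j=\max_{t\in U}Y_j(t),\\
Z_j=\E{e^{Y_j}},\qquad dQ_j=Z_j^{-1}e^{Y_j}d\PP,\qquad\Delta_j=\ln Z_j+j\max_{t\in U}I_t ,
\end{gathered}
\end{equation}
and let $\tau_j$ be the first maximizer of $Y_j(\cdot)$.

\begin{lemma}\label{stab}
For $1\le k<n$,
$$0\le\EE_{Q_n}\Bigl\{\sum_{i=n-k+1}^n\bigl(\zeta_i(\tau_n)-\zeta_i(\tau_{n-k})\bigr)\Bigr\}\le(1+2k\beta)\,\frac kn\,\Delta_n .$$
\end{lemma}

We return to the field $X$ and assume Condition \ref{cond}. Put
$$w_t=\theta_tX(t),\qquad \ell_t=w_t-\Lambda_t(\theta_t).$$
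Under $\PP_t$ the $X_i$ are independent, each with density $e^{\ell_t}$ with respect to the law of $X$. Let $\sigma_t^2$ be the variance of $w_t$ under this tilt. The letters $c,C$ denote positive constants which may depend on the law of $X$ and on $a_0$, but not on $n$, $u$ or the indices.

\begin{lemma}\label{compl}
For all $s,t\in T$,
\begin{equation}\label{facts}
ca\le\theta_t,\sigma_t\le Ca,\qquad|\theta_s-\theta_t|+|\sigma_s-\sigma_t|\le C\|w_s-w_t\|_2 .
\end{equation}
Moreover, the following hold.

{\rm(a)} $H:=\E{\sup_{t\in T}L_n(t)}$ satisfies $\ln H=o(v)$.

{\rm(b)} For every $\delta>0$ there is $c_\delta>0$ such that, for all large $v$,
$$\E{\min\Bigl(\sup_{t\in U}L_n(t),\ \sup_{t\in U'}L_n(t)\Bigr)}\le e^{-c_\delta v^2}$$
whenever $\|w_s-w_t\|_2\ge\delta a$ for all $s\in U$, $t\in U'$.
\end{lemma}

In information theory $H$ is known as the sum of \citet{Sht}. Entropy bounds for it, similar to (a), appear in \citet{CBL}.

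Put $u_t=u$ if $h=0$. If $h>0$, let $u_t$ be the smallest point above $u$ of the lattice that carries $S_n(t)$. From now on we use the notation \eqref{notation} with
$$\zeta(t)=\theta_t\bigl(X(t)-u_t/n\bigr).$$
Then $\beta\le Ca$ and $e^{Y_n(t)}=e^{-nI_t}L_n(t)$. The event $\{S_n(t)>u\}$ equals $\{Y_n(t)>0\}$ if $h=0$, and $\{Y_n(t)\ge0\}$ if $h>0$. We write $\osc_U$ for the oscillation over $t\in U$.

\begin{lemma}\label{local}
Let $U=U_n\subset T$ be finite non-empty sets with
\begin{equation}\label{cell}
\osc_U\theta_t+\osc_U\sigma_t=o(a),\qquad n\osc_UI_t=o(v).
\end{equation}
Then, for any choice of $t=t_n\in U$,
$$\pk{\max_{s\in U}S_n(s)>u}\sim\frac{\kappa(h\theta_t)}{\sigma_t\sqrt{2\pi n}}\,Z_n,$$
where $\kappa(x)=x/(1-e^{-x})$ and $\kappa(0)=1$.
\end{lemma}

\begin{remark}
The bound $o(v)$ in Lemma \ref{compl}(a) is the exact threshold for \eqref{maineq}. Take rational $\ve_n\sim n^{-1/2}$ and a uniform point in $[0,1]$. Consider the centered indicators of all sets $[0,\frac12-\ve_n]\cup J$, where $J\subset(\frac12-\ve_n,\frac12+\ve_n)$ is a finite union of rational intervals of total length $\ve_n$. Then $\sup_tS_n(t)+n/2$ is binomial with success probability $\frac12+\ve_n$. For fixed $a\in(0,\frac12)$, a direct computation gives $\ln H\asymp v$. By the de Moivre--Laplace theorem, the ratio of the two sides of \eqref{maineq} tends to $\exp(-2(1-4a^2))\neq1$.
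\end{remark}

\section{A connection to generalized Pickands constants}\label{sec3}

\subsection{Stationary fields}

In this section $\{X(t),t\in\R^d\}$ is stationary, centered and bounded, and $\pk{X(0)>a_0}>0$. We assume that $\varrho(0,t)$ is continuous and positive for $t\ne0$, and that $X$ is Donsker on $[0,1]^d\cap\Q^d$. Suprema are taken over rational points. Now $\theta_t=\theta$ does not depend on $t$. Let $W_n$ have the law of
$$\theta\bigl(S_n(t)-S_n(0)\bigr),\quad t\in\R^d,\qquad\text{under }\PP_0 .$$
Then $H_{W_n}(K)=\E{\sup_{t\in K}L_n(t)}$, and the max-stable field generated by $W_n$ is the stationary field $\xi_n$. Put
$$\HH_n=H_{W_n}([0,1]^d).$$

\begin{theorem}\label{stat}
For every bounded Jordan measurable set $K\subset\R^d$ of volume $|K|>0$,
\begin{equation}\label{stateq}
\pk{\sup_{t\in K}S_n(t)>u}\sim|K|\,\HH_n\,\pk{S_n(0)>u}.
\end{equation}
If in addition $X$ has a finite range of dependence and $R_n^d\,\HH_n\,\pk{S_n(0)>u}\to\lambda\in(0,\infty)$, then
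$$\pk{\sup_{t\in[0,R_n]^d}S_n(t)\le u}\to e^{-\lambda}.$$
\end{theorem}

No regular variation is assumed in Theorem \ref{stat}, so $\HH_n$ need not behave like a power of $n$. If $W_n$ has a scaling limit, then $\HH_n$ is governed by the generalized Pickands constant of that limit.

\begin{theorem}\label{tangent}
Let $d=1$, let $X$ have c\`adl\`ag paths, and let $u=an$ with $a\in(0,a_0]$ fixed. Suppose that $\varrho(0,\cdot)$ is regularly varying at zero with positive index, and choose $q_n\downarrow0$ such that $n\varrho(0,q_n)^2$ has a limit in $(0,\infty)$. Suppose that $W_n(q_n\,\cdot)$ converges weakly in the Skorokhod space to a process $W$ without fixed discontinuities that satisfies \eqref{DY}. Then, for every $R>0$,
$$\pk{\sup_{t\in[0,R]}S_n(t)>an}\sim R\,\HH_W\,q_n^{-1}\,\pk{S_n(0)>an}.$$
\end{theorem}

\subsection{Gaussian and L\'evy tangent processes}

\begin{example}
Let $G$ be as in \eqref{pick}, with $|r(t)|<1$ for $t\neq0$. Let $X(t)=g(G(t))$, where $g$ is bounded and non-constant, has a bounded continuous derivative, and $\E{g(G(0))}=0$. Then \eqref{brack} holds with $\kappa=\alpha$. Put
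$$c_\theta=\frac{\E{g'(G(0))^2e^{\theta g(G(0))}}}{\E{e^{\theta g(G(0))}}},\qquad q_n=(\theta^2c_\theta n)^{-1/\alpha}.$$
The normalized increments of $G$ near $0$ are asymptotically independent of $G(0)$. Hence the variogram of $W_n(q_n\,\cdot)$ tends to $2|t|^\alpha$, and the identity $\E{e^{W_n(t)}}=1$ shows that its mean tends to $-|t|^\alpha$, locally uniformly. Lyapunov's theorem, with tightness from Rosenthal's inequality, gives convergence to $\sqrt2B_\alpha(t)-|t|^\alpha$. Therefore
$$\pk{\sup_{t\in[0,R]}\sum_{i\le n}g(G_i(t))>an}\sim R\,\HH_\alpha\,(\theta^2c_\theta n)^{1/\alpha}\,\pk{\sum_{i\le n}g(G_i(0))>an}.$$
\end{example}

\begin{example}
Let $X$ be a centered stationary irreducible Markov chain on a finite non-lattice subset of $\R$, with invariant law $\pi$ and rates $\gamma_{xy}$. Then \eqref{brack} holds with $\kappa=1$. Take $q_n=1/n$. With probability tending to one, no summand jumps twice in a given interval of length $O(1/n)$. So $W_n(\cdot/n)$ converges to a two-sided compound Poisson process $W$. On the positive half-line its L\'evy measure $\Pi$ gives mass
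$$\pi_xe^{\theta x-\Lambda_0(\theta)}\gamma_{xy}$$
to the jump $\theta(y-x)$, summed over $x\ne y$. Going backwards in time, it has jumps $-z$ with intensity $e^z\Pi(dz)$. Invariance of $\pi$ gives $\int(e^z-1)\Pi(dz)=0$. Thus $W$ is exactly of the type considered in Section 2.3 of \citet{DEH}, and their Theorem 3(2) gives \eqref{DY}. Consequently,
$$\pk{\sup_{t\in[0,R]}S_n(t)>an}\sim R\,\HH_W\,n\,\pk{S_n(0)>an}.$$
\end{example}

\section{Proofs}\label{sec4}

\pf{Lemma \ref{stab}}
Write $Q=Q_n$, $\tau=\tau_n$, $\tau'=\tau_{n-k}$ and $\Sigma(t)=\sum_{i>n-k}\zeta_i(t)$. By the definition of the two maximizers,
$$\Sigma(\tau')\le Y_n-Y_{n-k}\le\Sigma(\tau).$$
This gives the lower bound, and shows that
\begin{equation}\label{defE}
\cE:=Y_n-Y_{n-k}-\Sigma(\tau')\in[0,\Sigma(\tau)-\Sigma(\tau')]\subset[0,2k\beta].
\end{equation}

Let $D_j$ be the relative entropy of the law of $(\zeta_1,\dots,\zeta_j)$ under $Q$ with respect to its law under $\PP$. The increment $D_j-D_{j-1}$ is the mean relative entropy of the conditional law of $\zeta_j$ given $\zeta_1,\dots,\zeta_{j-1}$. The vectors are exchangeable under $Q$, and further conditioning increases the mean relative entropy. So the increments are non-decreasing, which is Han's inequality. In particular,
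\begin{equation}\label{han}
\frac kn D_n\le D_n-D_{n-k}.
\end{equation}

Since $Y_n=\sum_{i\le n}\zeta_i(\tau)$ and $\tau$ is a symmetric function of the sample,
$$\frac knD_n=\frac kn\bigl(\EE_Q\{Y_n\}-\ln Z_n\bigr)=\EE_Q\{\Sigma(\tau)\}-\frac kn\ln Z_n .$$
Let $\mathcal A=\sigma(\zeta_1,\dots,\zeta_{n-k})$. We have
$$\E{e^{Y_n}\mid\mathcal A}=e^{Y_{n-k}-kI_{\tau'}}\,\Gamma,\qquad\Gamma:=\E{e^{\cE}e^{\Sigma(\tau')+kI_{\tau'}}\mid\mathcal A}\ge1 .$$
Therefore
$$D_n-D_{n-k}=\EE_Q\bigl\{Y_n-\ln\E{e^{Y_n}\mid\mathcal A}\bigr\}=\EE_Q\{Y_n-Y_{n-k}+kI_{\tau'}-\ln\Gamma\}.$$
Inserting both expressions into \eqref{han} yields
\begin{equation}\label{two}
\EE_Q\{\Sigma(\tau)-(Y_n-Y_{n-k})\}+\EE_Q\{\ln\Gamma\}\le\frac kn\Delta_n ,
\end{equation}
and both terms on the left are non-negative.

Finally, $\EE_Q\{e^{-\cE}\mid\mathcal A\}=1/\Gamma$ and $1-1/\Gamma\le\ln\Gamma$. As $x\le(1+x)(1-e^{-x})$ for $x\ge0$, we get $\EE_Q\{\cE\}\le(1+2k\beta)\EE_Q\{\ln\Gamma\}$. The claim follows from \eqref{two}, because $\Sigma(\tau)-\Sigma(\tau')=\Sigma(\tau)-(Y_n-Y_{n-k})+\cE$. \QED

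\pf{Lemma \ref{compl}}
The set $\mathcal F$ is compact. Hence Condition \ref{cond}(2) gives $c>0$ with $\pk{X(t)>a_0+c}\ge c$ for all $t$. Then
$$\Lambda_t'(x)\ge\Lambda_t(x)/x\ge a_0+c+x^{-1}\ln c,$$
so $\theta_t\le C$. On $[0,C]$ the functions $\Lambda_t''$ are uniformly bounded and bounded away from zero. Since $\Lambda_t'(0)=0$, the first part of \eqref{facts} follows.

For a centered random variable $w$ bounded by $Ca$, let $\EE_w$ refer to the density $e^w/\E{e^w}$, which is $1+O(a)$. The derivatives of $\EE_w\{w\}$ and $\Var_w(w)$ in a centered direction $g$ are
$$\EE_w\{g\}+\Cov_w(w,g)\quad\text{and}\quad2\Cov_w(w,g)+\Cov_w\bigl((w-\EE_w\{w\})^2,g\bigr).$$
Both are $O(a\|g\|_2)$. At $w=w_t$ the two functionals equal $a\theta_t$ and $\sigma_t^2$. Integrating along the segment from $w_s$ to $w_t$ gives the second part of \eqref{facts}.

For $\ve\in(0,1]$, call $B\subset T$ an $\ve$-cell if $\varrho(s,t)\le\ve$ and $|\theta_s-\theta_t|\le a\ve$ for all $s,t\in B$. By (A1) in the Appendix, every subset of $T$ splits into at most $N_\ve$ such cells, where $\ve^2\ln N_\ve\to0$ as $\ve\to0$. Fix a cell $B$ and $s\in B$. For $t\in B$,
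$$w_t-w_s=\theta_t(X(t)-X(s))+(\theta_t-\theta_s)X(s).$$
So these variables are bounded by $Ca$ and have $L^2$-norm at most $Ca\ve$. Their Rademacher average is at most $Cv(\omega_n(\ve)+\ve)$, with $\omega_n$ from (A1). Suppose that under $\PP'$ the $X_i$ are independent, with a common density bounded by $C$ with respect to the law of $X$. Then symmetrization, (A2) and (A3) give
\begin{equation}\label{mgf}
\ln\EE'\Bigl\{\sup_{t\in B}\frac{L_n(t)}{L_n(s)}\Bigr\}\le n\sup_{t\in B}\EE'\{\ell_t-\ell_s\}+C\bigl(v\omega_n(\ve)+v\ve+v^2\ve^2\bigr).
\end{equation}

(a) Take $\PP'=\PP_s$. The left-hand side of \eqref{mgf} is then $\ln\E{\sup_{B}L_n}$, and $\EE_s\{\ell_t-\ell_s\}\le0$ by Jensen's inequality. Sum over the cells with $\ve^2=\eta/v$, where $\eta>0$ is fixed. We obtain
$$\ln H\le\ln N_\ve+Cv(\omega_n(\ve)+\ve)+C\eta v=C\eta v+o(v).$$
Now let $\eta\to0$.

(b) For all $s,s'\in T$,
\begin{equation}\label{hell}
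\psi:=\E{e^{(\ell_s+\ell_{s'})/2}}=1-\tfrac12\E{(e^{\ell_s/2}-e^{\ell_{s'}/2})^2}\le1-c\|w_s-w_{s'}\|_2^2 .
\end{equation}
Let $B\subset U$ and $B'\subset U'$ be $\ve$-cells, with $s\in B$ and $s'\in B'$. Let $\PP'$ correspond to the density $e^{(\ell_s+\ell_{s'})/2}/\psi$. This density differs from $e^{\ell_s}$ by $O(a)$, so $\EE'\{\ell_t-\ell_s\}\le Ca^2\ve$ for $t\in B$. The same holds for $B'$ and $s'$. By the Cauchy--Schwarz inequality, \eqref{mgf} and \eqref{hell},
\begin{align*}
\E{\Bigl(\sup_BL_n\,\sup_{B'}L_n\Bigr)^{1/2}}
&=\psi^n\,\EE'\Bigl\{\Bigl(\sup_B\frac{L_n}{L_n(s)}\,\sup_{B'}\frac{L_n}{L_n(s')}\Bigr)^{1/2}\Bigr\}\\
&\le\exp\bigl(-c\delta^2v^2+C\ve v^2+Cv\bigr)
\end{align*}
for large $v$. Fix $\ve$ small in terms of $\delta$ and sum over the at most $N_\ve^2$ pairs of cells. \QED

\pf{Lemma \ref{local}}
By passing to subsequences we may assume that $a\to a^*\ge0$, and that $\theta_t\to\theta^*$ uniformly in $t\in U$. Write $Q=Q_n$, $Y=Y_n$ and $V=n\sigma_{t_n}^2$. By \eqref{facts} and \eqref{cell}, $V\asymp v^2$ and $n\sigma_t^2=V(1+o(1))$ uniformly on $U$. Since $Z_n\le H\exp(-n\min_UI_t)$, Lemma \ref{compl}(a) and \eqref{cell} give
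\begin{equation}\label{Delta}
\Delta_n=o(v).
\end{equation}
The tilted means $\mu_t=\EE_t\{\zeta(t)\}=\theta_t(u-u_t)/n$ satisfy $n|\mu_t|\le Ca=o(v)$.

For fixed $k$, let $\tau'=\tau_{n-k}$, let $\cE$ be as in \eqref{defE}, and define the sub-probability measure $d\tilde Q=e^{-\cE}dQ$. Its density with respect to $\PP$ is $e^{Y_{n-k}+\Sigma(\tau')}/Z_n$. Hence under $\tilde Q$, given $X_1,\dots,X_{n-k}$, the last $k$ summands are independent and tilted at $\tau'$. By Lemma \ref{stab} and \eqref{Delta},
\begin{equation}\label{small}
\EE_Q\{\cE\}\le\EE_Q\{\Sigma(\tau_n)-\Sigma(\tau')\}=o(v/n).
\end{equation}

\emph{Step 1: a Stein identity.} Take $k=1$. Let $f$ be bounded, with a bounded Lipschitz derivative, and put
$$\|f\|_*=\|f\|_\infty+\|f'\|_\infty,\qquad f^*(y)=\operatorname*{ess\,sup}_{|x-y|\le2\beta}|f''(x)| .$$
Write $B=\zeta_n(\tau')$, so that $Y=Y_{n-1}+B+\cE$. Exchangeability and \eqref{small} give
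$$\EE_Q\{Yf(Y)\}=n\EE_Q\{\zeta_n(\tau_n)f(Y)\}=n\EE_{\tilde Q}\{Bf(Y_{n-1}+B)\}+o(v)\|f\|_* .$$
Expand $f$ at $Y_{n-1}$ and integrate over the last summand. Under $\tilde Q$, the variable $B$ has conditional mean $\mu_{\tau'}$ and conditional variance $\sigma_{\tau'}^2$. Next replace $f'(Y_{n-1})$ by $f'(Y)$, using $|Y-Y_{n-1}|\le\beta$, and replace $\tilde Q$ by $Q$, using \eqref{small}. Since $na^3=av^2$, we arrive at
\begin{equation}\label{stein}
\EE_Q\{Yf(Y)\}=n\EE_Q\{\sigma_{\tau'}^2f'(Y)\}+O\bigl(av^2\,\EE_Q\{f^*(Y)\}\bigr)+o(v)\|f\|_*,
\end{equation}
uniformly in $f$.

Let $\phi$ be a $1$-Lipschitz function and $N$ a standard normal variable. Stein's equation $F'(x)-xF(x)=\phi(x)-\E{\phi(N)}$ has a solution with $F$, $F'$ and $F''$ bounded by $2$ \citep[Lemma 2.4]{CGS}. Applying \eqref{stein} to $f(y)=F(y/\sqrt V)$ shows that $\EE_Q\{\phi(Y/\sqrt V)\}\to\E{\phi(N)}$. In particular,
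\begin{equation}\label{clt}
\EE_Q\{|Y|\}\le Cv,\qquad\EE_Q\{Y_+\}\sim\sqrt{V/(2\pi)} .
\end{equation}

\emph{Step 2: long intervals.} Use \eqref{stein} with $f'(y)=e^{-|y-x|/R}$ and $f(-\infty)=0$. Then $\|f\|_\infty\le2R$ and $f^*\le R^{-1}e^{2\beta/R}f'$. If $R$ is a sufficiently large constant, the $O(\cdot)$ term is at most half of the first term on the right. By \eqref{clt} it follows that $v^2\EE_Q\{f'(Y)\}\le Cv$. Hence, for all large $v$,
\begin{equation}\label{conc}
\sup_{x\in\R}Q\{|Y-x|\le1\}\le C/v .
\end{equation}

Now fix $g\ge0$, supported in $[-R,R]$ with $R\ge1$ and with Lipschitz constant $A$. Use \eqref{stein} with $f(y)=\int_{-\infty}^yg$. The function $yf(y)-y_+\int g$ is bounded, and \eqref{conc} gives $\EE_Q\{f^*(Y)\}\le CAR/v$. Together with \eqref{clt}, this yields
\begin{equation}\label{meso}
\limsup\Bigl|\sqrt{2\pi V}\,\EE_Q\{g(Y)\}-\int g(y)\,dy\Bigr|\le Ca^*AR .
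\end{equation}

\emph{Step 3: short intervals.} Put $\lambda=h\theta^*$. Let $\nu_\lambda$ be $\lambda$ times the counting measure on $\lambda\Z$, and let $\nu_0$ be the Lebesgue measure. We claim that, for every compactly supported Lipschitz function $g\ge0$,
\begin{equation}\label{llt}
\sqrt{2\pi V}\,\EE_Q\{g(Y)\}\to\int g\,d\nu_\lambda .
\end{equation}
If $a^*=0$, then $\lambda=0$ and this is \eqref{meso}. So let $a^*>0$, whence $\theta^*>0$.

Let $\chi$ be Lipschitz and compactly supported, with $\int\chi\,d\nu_\lambda=0$, and fix $k$. Since $v/n\le C/v$, \eqref{small} gives
$$\EE_Q\{\chi(Y)\}=\EE_{\tilde Q}\{\chi(Y_{n-k}+\Sigma(\tau'))\}+o(1/v).$$
We have $Z_n\ge Z_{n-k}\exp(-k\max_UI_t)$, which has two consequences. First, $\Delta_{n-k}\le\Delta_n$, so \eqref{conc} also holds for $Y_{n-k}$ under $Q_{n-k}$, with a constant independent of $k$. Second, the restriction of $\tilde Q$ to the first $n-k$ summands is at most $\exp(k\osc_UI_t)\,Q_{n-k}$, which is at most $2Q_{n-k}$ for large $n$.

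Condition on these summands and apply (A4) to $\Sigma(\tau')$. In the lattice case, $Y_{n-k}+\Sigma(\tau')$ lies in $h\theta_{\tau'}\Z$, as required there. Moreover $k\mu_t\to0$ and $\int\chi\,d\nu_{h\theta_t}\to0$, uniformly on $U$. Splitting according to the unit interval that contains $Y_{n-k}$, we obtain
$$\limsup\ v\,\bigl|\EE_Q\{\chi(Y)\}\bigr|\le\frac{C}{\sqrt k}\sum_{j\in\Z}\min\Bigl(\eta_k,\frac{C_\chi}{1+j^2/k}\Bigr),$$
where $\eta_k\to0$ as $k\to\infty$. The right-hand side tends to zero as $k\to\infty$. Hence $\EE_Q\{\chi(Y)\}=o(1/v)$.

Apply this to $\chi=g-\gamma_Rg_R$, where
$$g_R(y)=R^{-1}(1-|y|/R)_+,\qquad\gamma_R=\int g\,d\nu_\lambda\Big/\int g_R\,d\nu_\lambda .$$
By \eqref{meso} for $g_R$, all limit points of $\sqrt{2\pi V}\,\EE_Q\{g(Y)\}$ lie within $C\gamma_R/R$ of $\gamma_R$. Letting $R\to\infty$ proves \eqref{llt}.

\emph{Step 4: conclusion.} The probability in the lemma equals $Z_n\EE_Q\{e^{-Y};Y>0\}$, with $Y\ge0$ in place of $Y>0$ if $h>0$. By \eqref{conc}, the part $Y>R$ contributes $O(e^{-R}/v)$ to this expectation. If $\lambda=0$, approximate $e^{-y}\mathbf 1\{0<y\le R\}$ from above and below by Lipschitz functions. If $\lambda>0$, then $Y\notin(-\lambda/2,0)$ for large $n$, so the jump at zero can be smoothed without any error. In both cases \eqref{llt} shows that the expectation is asymptotic to $(2\pi V)^{-1/2}\int_{[0,\infty)}e^{-y}\nu_\lambda(dy)=(2\pi V)^{-1/2}\kappa(\lambda)$. \QED

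\pf{Theorem \ref{main}}
Consider an arbitrary sequence of triples $(n,u,U)$. By monotone convergence we may assume that each $U$ is finite. For $B\subset U$ put
$$\Phi_1(B)=\pk{\max_{t\in B}S_n(t)>u},\qquad\Phi_2(B)=\E{\max_{t\in B}p_n(t)L_n(t)},\qquad\Phi=\Phi_1+\Phi_2 .$$
Let $I=\min_UI_t$. Since $p_n(t)\le e^{-nI_t}$, both $\Phi_1$ and $\Phi_2$ have the form $\E{\max_B\varphi_t}$ with
\begin{equation}\label{dom}
0\le\varphi_t\le e^{-nI_t}L_n(t)\le e^{-nI}L_n(t).
\end{equation}
In particular they are monotone and subadditive. Lemma \ref{local}, applied to singletons, gives
\begin{equation}\label{single}
p_n(t)\sim\frac{\kappa(h\theta_t)}{\sigma_t\sqrt{2\pi n}}\,e^{-nI_t}
\end{equation}
uniformly in $t$. So $\Phi_i(U)\ge\max_Up_n(t)\ge ce^{-nI}/v$. We call a quantity negligible if it is $o(e^{-nI}/v)$.

Let $r_n=(v\ln(vH))^{1/2}$. By Lemma \ref{compl}(a), $\ln(vH)=o(r_n)$ and $r_n=o(v)$. By \eqref{dom}, the indices with $n(I_t-I)>r_n$ contribute at most $He^{-nI-r_n}$ to $\Phi_i$, which is negligible. We discard them, so that $n\osc_UI_t=o(v)$.

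If $\theta_t$ and $\sigma_t$ oscillate by $o(a)$ on $B\subset U$, then Lemma \ref{local} and \eqref{single} show that $\Phi_1(B)\sim\Phi_2(B)$. This holds along every subsequence. Therefore, given $\eta>0$, there is $\delta>0$ such that eventually
\begin{equation}\label{piece}
|\Phi_1(B)-\Phi_2(B)|\le\eta\,\Phi_2(B)
\end{equation}
for all $B\subset U$ with $\osc_B\theta_t\le\delta a$ and $\osc_B\sigma_t\le\delta a$.

It remains to cut $U$ into such pieces. Fix an integer $m\ge1/\eta$. Call two sets separated if their values of $\theta_t/a$, or their values of $\sigma_t/a$, are at distance at least $\delta/(2m)$. For non-negative numbers we have $\max_ix_i\ge\sum_ix_i-\sum_{i<j}\min(x_i,x_j)$. Hence \eqref{facts}, \eqref{dom} and Lemma \ref{compl}(b) show that $\Phi_1$ and $\Phi_2$ are additive, up to negligible terms, on any bounded number of pairwise separated sets.

The $m$ sets
$$G_j=\Bigl\{t\in U:\ \theta_t/a\in\delta\Z+\frac{\delta}{2m}[2j,2j+1)\Bigr\},\qquad0\le j<m,$$
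are pairwise separated. So one of them, say $G$, satisfies $\Phi(G)\le\eta\Phi(U)$ up to a negligible term. Choose $G'$ in the same way, with $\sigma_t$ in place of $\theta_t$. By \eqref{facts}, the set $U\setminus(G\cup G')$ is the union of a bounded number of pairwise separated sets to which \eqref{piece} applies. Consequently,
$$|\Phi_1(U)-\Phi_2(U)|\le3\eta\,\Phi(U)+o(e^{-nI}/v).$$
Since $\eta$ is arbitrary, the theorem follows. \QED

\pf{Theorem \ref{stat}}
A finite union of Donsker classes is Donsker. Hence Condition \ref{cond} holds on the rational points of every bounded cube. By Theorem \ref{main}, \eqref{stateq} reduces to
$$H_{W_n}(K)\sim|K|\,\HH_n .$$
The set function $H_{W_n}$ is subadditive, invariant under rational shifts, and at least $1$. By Lemma \ref{compl}(b) and the assumptions on $\varrho$, it is additive up to $o(1)$ on finitely many fixed bounded sets at positive distance from each other.

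Let $K_\ve=[0,\ve]^d$ with $\ve$ rational. As $\ve\to0$, the set $K$ can be covered by $(|K|+o(1))\ve^{-d}$ rational translates of $K_\ve$. It also contains $(|K|-o(1))\ve^{-d}$ such translates at positive mutual distances. So all limit points of $\ve^dH_{W_n}(K)/H_{W_n}(K_\ve)$ are close to $|K|$ when $\ve$ is small. Dividing by the same relation for $[0,1]^d$ gives the claim.

For the second assertion, note that $p_n(0)\le e^{-cv^2}$ and $\ln\HH_n=o(v)$, so $R_n\to\infty$. Let the integer $m$ exceed the range of dependence, and let $l$ be a large integer. The cube $[0,R_n]^d$ contains $\lfloor R_n/(l+m)\rfloor^d$ integer cubes of side $l$ at mutual distance at least $m$. The restrictions of $S_n$ to them are independent. The remainder is covered by at most $(dm/l+o(1))R_n^d$ unit cubes. By \eqref{stateq}, all limit points of the probability in question lie within $\lambda dm/l$ of $\exp(-\lambda l^d/(l+m)^d)$. Let $l\to\infty$. \QED

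\pf{Theorem \ref{tangent}}
In view of Theorem \ref{stat}, we have to show that $q_n\HH_n\to\HH_W$. Put $\hat W_n=W_n(q_n\,\cdot)$ and fix $M>0$.

The process $\hat W_n$ is a sum of $n$ independent, uniformly bounded terms, and its uniform norm on $[0,M]$ is tight. By symmetrization and (A5), $\EE\{\sup_{[0,M]}|\hat W_n-\EE\hat W_n|\}$ is bounded in $n$. By regular variation, the variances of $\hat W_n$ on $[0,M]$ are bounded too, and $\EE\hat W_n\le0$. Thus (A3) shows that $\EE\{\sup_{[0,M]}e^{2\hat W_n}\}$ is bounded. Consequently $H_{W_n}([0,Mq_n])\to H_W([0,M])$, and subadditivity gives
$$\limsup q_n\HH_n\le H_W([0,M])/M .$$
The right-hand side tends to $\HH_W$ as $M\to\infty$.

For the lower bound we use the change of measure of \citet{DY}. With $J=\{k\in\Z:0\le kq_n\le1\}$,
$$\HH_n=\sum_{k\in J}\E{L_n(kq_n)\,\frac{\sup_{[0,1]}L_n}{\sum_{j\in J}L_n(jq_n)}} .$$
Under $\PP_{kq_n}$, the process $L_n(kq_n+\cdot)/L_n(kq_n)$ has the law of $e^{W_n}$. Keeping the terms with $M\le k\le q_n^{-1}-M$, we get
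$$q_n\HH_n\ge(1-o(1))\,\E{\frac{\sup_{[-M,M]}e^{\hat W_n}}{\sum_{|j|\le1/q_n}e^{\hat W_n(j)}}} .$$
By \eqref{hell}, Potter's bounds and the positivity of $\varrho(0,\cdot)$ on $(0,1]$, there is $\gamma>0$ such that
$$\E{e^{\hat W_n(j)/2}}\le\exp\bigl(-cn\varrho(0,jq_n)^2\bigr)\le\exp(-c|j|^\gamma),\qquad1\le|j|\le1/q_n .$$
Hence the part of the denominator with $|j|>M'$ tends to zero in probability as $M'\to\infty$, uniformly in $n$. So the ratio converges in law to $\sup_{[-M,M]}e^W/\sum_{j\in\Z}e^{W(j)}$. Fatou's lemma, followed by $M\to\infty$ and \eqref{DY}, gives $\liminf q_n\HH_n\ge\HH_W$. \QED

\section{Appendix}

Below, $\epsilon_1,\epsilon_2,\dots$ are independent random signs, independent of everything else.

\smallskip\noindent(A1) Let $X$ be centered, bounded and Donsker, and put
$$\omega_n(\ve)=n^{-1/2}\,\E{\sup_{\varrho(s,t)\le\ve}\Bigl|\sum_{i\le n}\epsilon_i(X_i(s)-X_i(t))\Bigr|} .$$
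Then $\lim_{\ve\to0}\limsup_n\omega_n(\ve)=0$ \citep[Section 2.3]{VW}. The covering numbers $\mathcal N(\ve)$ of $(T,\varrho)$ satisfy $\ve^2\ln\mathcal N(\ve)\to0$, by Sudakov's theorem for the Gaussian limit \citep[Section 3.3]{LT}.

\smallskip\noindent(A2) For a countable bounded family $(f_t)$, let
$$\mathcal R_n=\E{\sup_t\Bigl|\sum_{i\le n}\epsilon_if_t(X_i)\Bigr|}.$$
Let $\mathcal R_n'$ be the same quantity when the law of $X$ is replaced by one with density at most $m\in\mathbb N$. Then $\mathcal R_n'\le2m\mathcal R_n$.

Indeed, the original law is a mixture in which the new law has weight $1/m$. Among $mn$ samples, at least $n$ come from this component with probability at least $1/2$. Dropping the other terms does not increase the average, by Jensen's inequality. Thus $\mathcal R_n'/2\le\mathcal R_{mn}\le m\mathcal R_n$.

\smallskip\noindent(A3) Let the variables $f_t(X)$ be centered and bounded by $\beta$, with variances at most $s^2$, and let $\Xi=\sup_t\sum_{i\le n}f_t(X_i)$. The inequality of \citet{Bou} states that
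$$\ln\E{e^{\Xi}}\le\E{\Xi}+\bigl(ns^2+2\beta\E{\Xi}\bigr)\frac{e^\beta-1-\beta}{\beta^2} .$$

\smallskip\noindent(A4) Consider a weakly compact family of centered non-degenerate laws on a bounded interval. Suppose that either all are non-lattice, in which case we put $\lambda=0$, or the maximal span $\lambda>0$ depends continuously on the law. Let $\Sigma_k$ be a sum of $k$ independent variables with one of these laws, and let $\phi$ be the centered normal density with the variance of one summand. For compactly supported Lipschitz $\chi$, the local limit theorem \citep{Sto} gives
$$\sqrt k\,\E{\chi(y+\Sigma_k)}-\phi(y/\sqrt k)\int\chi\,d\nu_\lambda\to0,\qquad k\to\infty .$$
The convergence is uniform in $y$, subject to $y+\Sigma_k\in\lambda\Z$ if $\lambda>0$. It is also uniform over the family: the Fourier proof only needs the moduli of the characteristic functions to stay away from $1$ on compact sets avoiding the dual lattice, and this holds by compactness. Moreover,
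$$\sqrt k\,\bigl|\E{\chi(y+\Sigma_k)}\bigr|\le\frac{C_\chi}{1+y^2/k}.$$
To see this, split $\Sigma_k$ into two halves. If $|y|$ is large and $y+\Sigma_k$ lies in the support of $\chi$, then one half exceeds $|y|/4$ in modulus. Apply Chebyshev's inequality to that half, and the $O(k^{-1/2})$ bound on the concentration function to the other.

\smallskip\noindent(A5) Let $\Sigma$ be a sum of independent symmetric random functions, each bounded by $\beta$ in the uniform norm. If $\pk{\|\Sigma\|>x}\le1/24$, then $\E{\|\Sigma\|}\le6(\beta+x)$. This is Hoffmann-J{\o}rgensen's inequality \citep[Proposition 6.8]{LT}.

\begin{thebibliography}{99}
\bibitem[Andriani and Baldi(1997)]{AB} C. Andriani and P. Baldi. Sharp estimates of deviations of the sample mean in many dimensions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 33, 1997.
\bibitem[Bahadur and Ranga Rao(1960)]{BR} R. R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.}, 31, 1960.
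\bibitem[Bousquet(2002)]{Bou} O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris}, 334, 2002.
\bibitem[Cesa-Bianchi and Lugosi(2001)]{CBL} N. Cesa-Bianchi and G. Lugosi. Worst-case bounds for the logarithmic loss of predictors. \emph{Mach. Learn.}, 43, 2001.
\bibitem[Chan(2009)]{Chan} H. P. Chan. Maxima of moving sums in a Poisson random field. \emph{Adv. in Appl. Probab.}, 41, 2009.
\bibitem[Chan and Lai(2006)]{CL} H. P. Chan and T. L. Lai. Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. \emph{Ann. Probab.}, 34, 2006.
\bibitem[Chen et~al.(2011)]{CGS} L. H. Y. Chen, L. Goldstein, and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.
\bibitem[D\c{e}bicki and Hashorva(2020)]{DH} K. D\c{e}bicki and E. Hashorva. Approximation of supremum of max-stable stationary processes and Pickands constants. \emph{J. Theoret. Probab.}, 33, 2020.
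\bibitem[D\c{e}bicki et~al.(2016)]{DEH} K. D\c{e}bicki, S. Engelke, and E. Hashorva. Generalized Pickands constants and stationary max-stable processes. arXiv:1602.01613, 2016.
\bibitem[D\c{e}bicki et~al.(2022)]{DHM} K. D\c{e}bicki, E. Hashorva, and Z. Michna. On the continuity of Pickands constants. \emph{J. Appl. Probab.}, 59, 2022.
\bibitem[Dieker and Yakir(2014)]{DY} A. B. Dieker and B. Yakir. On asymptotic constants in the theory of extremes for Gaussian processes. \emph{Bernoulli}, 20, 2014.
\bibitem[Einmahl and Kuelbs(1996)]{EK} U. Einmahl and J. Kuelbs. Dominating points and large deviations for random vectors. \emph{Probab. Theory Related Fields}, 105, 1996.
\bibitem[Han(1978)]{Han} T. S. Han. Nonnegative entropy measures of multivariate symmetric correlations. \emph{Inform. and Control}, 36, 1978.
\bibitem[Hashorva et~al.(2019)]{HKP} E. Hashorva, S. Kobelkov, and V. I. Piterbarg. On maximum of Gaussian process with unique maximum point of its variance. arXiv:1901.09753, 2019.
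\bibitem[Iltis(1995)]{Ilt} M. Iltis. Sharp asymptotics of large deviations in $\R^d$. \emph{J. Theoret. Probab.}, 8, 1995.
\bibitem[Kabluchko and Wang(2014)]{KW} Z. Kabluchko and Y. Wang. Limiting distribution for the maximal standardized increment of a random walk. \emph{Stochastic Process. Appl.}, 124, 2014.
\bibitem[Ledoux(1997)]{Led} M. Ledoux. On Talagrand's deviation inequalities for product measures. \emph{ESAIM Probab. Statist.}, 1, 1997.
\bibitem[Ledoux and Talagrand(1991)]{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[Lifshits(1994)]{Lif} M. A. Lifshits. Tail probabilities of Gaussian suprema and Laplace transform. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 30:163--179, 1994.
\bibitem[Nourdin and Viens(2009)]{NV} I. Nourdin and F. G. Viens. Density formula and concentration inequalities with Malliavin calculus. \emph{Electron. J. Probab.}, 14, 2009.
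\bibitem[Pickands(1969)]{Pic} J. Pickands III. Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.}, 145, 1969.
\bibitem[Piterbarg(1996)]{Pit} V. I. Piterbarg. \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, 1996.
\bibitem[R\"ollin and Ross(2015)]{RR} A. R\"ollin and N. Ross. Local limit theorems via Landau--Kolmogorov inequalities. \emph{Bernoulli}, 21, 2015.
\bibitem[Shtarkov(1987)]{Sht} Yu. M. Shtarkov. Universal sequential coding of single messages. \emph{Probl. Inf. Transm.}, 23, 1987.
\bibitem[Siegmund and Yakir(2000)]{SY} D. Siegmund and B. Yakir. Tail probabilities for the null distribution of scanning statistics. \emph{Bernoulli}, 6, 2000.
\bibitem[Stone(1967)]{Sto} C. Stone. On local and ratio limit theorems. In \emph{Proc. Fifth Berkeley Sympos. Math. Statist. Probab.}, Vol. II, Part 2, 1967.
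\bibitem[Talagrand(1994)]{Tal} M. Talagrand. Sharper bounds for Gaussian and empirical processes. \emph{Ann. Probab.}, 22, 1994.
\bibitem[van der Vaart and Wellner(1996)]{VW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem[Wu(1994)]{Wu} L. Wu. Large deviations, moderate deviations and LIL for empirical processes. \emph{Ann. Probab.}, 22, 1994.
\bibitem[Yakir(2013)]{Yak} B. Yakir. \emph{Extremes in Random Fields: A Theory and Its Applications}. Wiley, 2013.
\end{thebibliography}

\end{document}
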